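# Relaxation of contact energies on arbitrary Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $L^1$ relaxation in $BV(\Omega;\mathbb R^M)$ of the total variation plus a boundary contact energy, for every bounded Lipschitz domain and for merely measurable densities. We find the exact growth condition from below that guarantees that the relaxed density is the Yosida transform, borderline case included. Without that condition, the relaxation is either identically $-\infty$ or an integral functional on $BV$. Its density is still the Yosida transform if $M=1$, but need not be if $M=2$. In the critical case on $C^{1,1}$ domains we also represent the relaxation outside $BV$.

## 1. Introduction

The interaction of a fluid with the walls of its container is commonly described by a surface integral. In the theory of phase transitions this leads to the energy
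$$\sigma|Du|(\Omega)+\int_{\partial\Omega}\tau(x,\operatorname{Tr}u)\,d\mathcal H^{N-1}.\tag{1.1}$$
Modica [Mo] proved that (1.1) is lower semicontinuous in $L^1$ when $\Omega$ is smooth and $\tau(x,\cdot)$ is $\sigma$-Lipschitz. He also exhibited two ways in which this can fail.

- **(E.1)** On the unit square, with $\tau=-\lambda p$ and $\lambda>\sigma/\sqrt2$, energy is gained by concentrating at a vertex.
- **(E.2)** On the disk, with $\tau=\lambda|p|$ and $\lambda>\sigma$, energy is gained by changing the trace across a thin layer.

The first obstruction is familiar from capillarity, where it was studied by Emmer [Em], Finn and Gerhardt [FG], and Giusti [Gi]. Giusti measured it by the function
$$q_{\partial\Omega}(x):=\lim_{\rho\to0^+}\sup\Big\{\frac{1}{|D\mathbf 1_E|(\Omega)}\int_{\partial\Omega}\operatorname{Tr}\mathbf 1_E\,d\mathcal H^{N-1}:E\subset\Omega\cap B(x,\rho),\ 0<|D\mathbf 1_E|(\Omega)<\infty\Big\}$$
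(see also [AG], and [CvG] for its value on certain cones). For more general bulk terms, relaxation formulas were obtained by Fonseca and Leoni [FL] on $C^2$ domains, and by Bouchitté, Fonseca and Mascarenhas [BFM2] for nonnegative densities.

Cristoferi and Gravina [CG] treated both obstructions together. They considered Carathéodory densities with $\tau\ge-c(x)-L(x)|p|$, where $c$ is integrable and $L\le\sigma$ is continuous. Their main result [CG, Theorem 1.4] states that relaxation replaces $\tau$ by its $\sigma$-Yosida transform in two cases:

- on $BV$, if $\partial\Omega$ is of class $C^2$;
- on $L^1$, if $\partial\Omega$ is Lipschitz and of class $C^1$ outside a closed $\mathcal H^{N-1}$-null set, and $Lq_{\partial\Omega}\le(1-2\varepsilon_0)\sigma$ for some $\varepsilon_0>0$.

They left the case of general Lipschitz domains open.

More recently, Sabina de Lis [Sa] showed that the trace inequality with constant one holds on $C^{1,1}$ domains and can fail on $C^{1,\alpha}$ domains, $\alpha<1$. Schmidt [Sc] and Ficola and Schmidt [FS1, FS2] proved semicontinuity under sharp isoperimetric conditions, including the limit case. Their results concern sets, or scalar functions paired linearly with a measure.

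This paper settles the case of Lipschitz domains, replaces the hypotheses of [CG] by necessary and sufficient ones, and describes what happens when those fail.

### 1.1. Statement of the main results

Throughout, $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded open set with Lipschitz boundary and outer normal $\nu$. We fix $M\ge1$ and $\sigma>0$, set $\mu:=\mathcal H^{N-1}|_{\partial\Omega}$, and let $\Sigma$ be the $\sigma$-algebra of $\mu$-measurable sets. The symbols $L^1$, $W^{1,1}$, $BV$ denote spaces of maps $\Omega\to\mathbb R^M$, and $\|\cdot\|_1$ is the norm of $L^1$. Vectors and matrices carry the Euclidean norm. We omit $\operatorname{Tr}$ in integrals with respect to $\mu$.

Let $\tau:\partial\Omega\times\mathbb R^M\to(-\infty,\infty]$ be $\Sigma\otimes\mathcal B(\mathbb R^M)$-measurable. Assume that
$$\tau(x,p)\ge-c(x)-L(x)|p|\quad\text{for $\mu$-a.e. $x$ and all $p$},\tag{1.2}$$
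for some nonnegative $c\in L^1(\mu)$ and $L\in L^\infty(\mu)$. Set
$$\mathcal F(u):=\sigma\int_\Omega|\nabla u|\,dx+\int\tau(x,u)\,d\mu\quad\text{for }u\in W^{1,1},$$
and $\mathcal F:=\infty$ elsewhere in $L^1$. If $\mathcal F\not\equiv\infty$, we call $\tau$ a *contact density*. We denote by $\overline{\mathcal F}$ the lower semicontinuous envelope of $\mathcal F$ in $L^1$. Finally, let
$$\hat\tau(x,p):=\inf_{q\in\mathbb R^M}\{\tau(x,q)+\sigma|p-q|\},\qquad \mathcal H(u):=\sigma|Du|(\Omega)+\int\hat\tau(x,u)\,d\mu\quad\text{for }u\in BV,$$
with $\mathcal H:=\infty$ on $L^1\setminus BV$.

**Definition 1.1.** A nonnegative $L\in L^\infty(\mu)$ is *admissible* if there is a constant $C$ such that
$$\int L|v|\,d\mu\le\sigma\int_\Omega|\nabla v|\,dx+C\int_\Omega|v|\,dx\quad\text{for all }v\in W^{1,1}(\Omega;\mathbb R).\tag{1.3}$$
It is *strictly admissible* if $(1+\varepsilon)L$ is admissible for some $\varepsilon>0$.

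**Theorem 1.2.** *Let $L\in L^\infty(\mu)$ be nonnegative.*

*(i) If $L$ is admissible, then for every contact density satisfying (1.2), $\overline{\mathcal F}$ and $\mathcal H$ are finite and equal on $BV$. If $L$ is not admissible, then $\overline{\mathcal F}\equiv-\infty$ for $\tau=-L|p|$.*

*(ii) If $L$ is strictly admissible, then $\overline{\mathcal F}=\mathcal H$ on $L^1$ for every contact density satisfying (1.2). If $L$ is admissible but not strictly so, then for $\tau=-L|p|$ there is $u\in L^1\setminus BV$ with $\overline{\mathcal F}(u)<\infty$.*

The next result imposes no relation between $\tau$, $\sigma$ and $\Omega$.

**Theorem 1.3.** *Let $\tau$ be any contact density. Either $\overline{\mathcal F}\equiv-\infty$, or there is a Carathéodory function $\tau^*\le\hat\tau$, which is $\sigma$-Lipschitz in $p$ and satisfies $\tau^*(\cdot,0)\in L^1(\mu)$, such that*
$$\overline{\mathcal F}(u)=\sigma|Du|(\Omega)+\int\tau^*(x,u)\,d\mu\quad\text{for all }u\in BV.\tag{1.4}$$
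*In the second case the following hold.*

*(i) If $M=1$, then $\tau^*(x,\cdot)=\hat\tau(x,\cdot)$ for $\mu$-a.e. $x$.*

*(ii) For every $M$, $\tau^*(x,\cdot)=\hat\tau(x,\cdot)$ for $\mu$-a.e. $x$ such that $\liminf_{|p|\to\infty}\tau(x,p)/|p|>-\sigma$.*

*Moreover:*

*(iii) For $N=M=2$ and $\sigma=1$ there are a Lipschitz domain and a Carathéodory density $\tau=\hat\tau\ge-|p|$ such that $\mathcal F$ is bounded below and $\overline{\mathcal F}(0)<\mathcal H(0)$.*

By Theorem 1.2(ii), for borderline weights $\mathcal H$ need not describe the relaxation outside $BV$. Our last theorem addresses this. Let $\Psi_R(p):=Rp/(R+|p|)$.

**Theorem 1.4.** *Let $\tau$ be a contact density satisfying (1.2) with $L$ admissible. Assume that $t\mapsto\hat\tau(x,tp)+L(x)t|p|$ is nondecreasing on $[0,\infty)$ for $\mu$-a.e. $x$ and all $p$; this is automatic if $L\equiv\sigma$. Then*
$$\overline{\mathcal F}(u)=\lim_{R\to\infty}\mathcal H(\Psi_R(u))\quad\text{for all }u\in L^1.$$

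On $C^{1,1}$ domains, Proposition 6.1 turns this limit into an integral formula.

### 1.2. Discussion of the assumptions and additional remarks

We first compare with [CG]. Suppose that $L$ is continuous. Giusti's weighted trace inequality ([Gi, Lemma 1.2], also proved in [CG]) says that, on any Lipschitz domain, $Lq_{\partial\Omega}\le(1-2\varepsilon_0)\sigma$ implies (1.3) with $(1-\varepsilon_0)\sigma$ in place of $\sigma$. Conversely, (1.3) implies $Lq_{\partial\Omega}\le\sigma$. To see this, test it with $\mathbf 1_E$, $E\subset\Omega\cap B(x,\rho)$, and use the relative isoperimetric inequality in the form $|E|\le C\rho|D\mathbf 1_E|(\Omega)$. For continuous weights, the condition of [CG] is therefore equivalent to strict admissibility.

Next, if a Lipschitz field $z$ satisfies $|z|\le1$ in $\Omega$ and $\sigma z\cdot\nu\ge L$ on $\partial\Omega$, then $L$ is admissible by the Gauss–Green formula. This gives $L\equiv\sigma$ on $C^{1,1}$ domains. Hence Theorem 1.2 contains both parts of [CG, Theorem 1.4], as well as the extension to upper semicontinuous densities in [CG, Theorem 5.1]. It requires no smoothness of $\partial\Omega$ and no continuity of $L$ or $\tau$.

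Theorem 1.2 also covers borderline corners. On the unit square, $z=(2x_1-1,2x_2-1)/\sqrt2$ shows that $L\equiv\sigma/\sqrt2$, the threshold in (E.1), is admissible. In the borderline case $q_{\partial\Omega}$ alone cannot decide: on the $C^{1,\alpha}$ domains of [Sa] one has $q_{\partial\Omega}\equiv1$, yet $L\equiv\sigma$ is not admissible.

Theorem 1.3 gives a criterion for each individual density. If $M=1$, or if $L<\sigma$ a.e. in (1.2), then $\overline{\mathcal F}$ and $\mathcal H$ are finite and equal on $BV$ *if and only if $\mathcal F$ is bounded below on some ball of $L^1$*. Part (iii) shows that this criterion fails for general vectorial densities.

We do not give a closed formula for $\tau^*$ at the points left out by (i) and (ii). Nor do we describe $\overline{\mathcal F}$ outside $BV$ beyond Theorems 1.2(ii) and 1.4.

### 1.3. Plan of the paper

Section 2 collects the tools. Sections 3 and 4 contain the liminf and limsup inequalities and the proof of Theorem 1.2. In Section 5 we prove (1.4) and identify $\tau^*$. Section 6 contains the vectorial counterexample and the results outside $BV$. After dividing $\mathcal F$ by $\sigma$, **we assume from now on that $\sigma=1$.**

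## 2. Preliminary results

### 2.1. Functions of bounded variation

We use the following standard facts; see [AFP] for (B.1) and (B.4).

- **(B.1)** The trace operator $BV\to L^1(\mu;\mathbb R^M)$ is bounded, commutes with Lipschitz maps of the target, and satisfies the Gauss–Green formula. The extension of $u$ by zero has total variation $|Du|(\Omega)+\int|u|\,d\mu$.
- **(B.2)** Every $g\in L^1(\mu;\mathbb R^M)$ is the trace of some $w\in W^{1,1}$ with $\|w\|_{W^{1,1}}\le C(\Omega)\int|g|\,d\mu$ [Ga].
- **(B.3)** For $u\in BV$ there are $u_n\in W^{1,1}$ with $\operatorname{Tr}u_n=\operatorname{Tr}u$, $u_n\to u$ in $L^1$, and $|Du_n|(\Omega)\to|Du|(\Omega)$ [BFM1, Lemma 2.5].
- **(B.4)** If $u\in BV$ and $r=|u|$, then $|Dr|\le|Du|$. By the coarea formula, $|Dr|=|D(r\wedge k)|+|D(r-k)^+|$ for $k>0$.

In particular, (1.3) extends to vector-valued $BV$ maps.

The scalar case of the next lemma is [An, Lemma 5.5].

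**Lemma 2.1.** *For every $g\in L^1(\mu;\mathbb R^M)$ there are $w_n\in W^{1,1}$ with $\operatorname{Tr}w_n=g$, $w_n\to0$ in $L^1$, and $\limsup_n\int_\Omega|\nabla w_n|\,dx\le\int|g|\,d\mu$.*

*Proof.* Let $d:=\operatorname{dist}(\cdot,\partial\Omega)$ and $\eta_\delta:=\min\{d/\delta,1\}$. Both $\eta_\delta\mathbf 1_\Omega$ and $1-\eta_\delta\mathbf 1_{\mathbb R^N\setminus\Omega}$ converge to $\mathbf 1_\Omega$ in $L^1(\mathbb R^N)$ as $\delta\to0$. Their total variations add up to $|\{d<\delta\}|/\delta$. This tends to $2\mu(\partial\Omega)$, because the Minkowski content of $\partial\Omega$ equals its Hausdorff measure [Fe, 3.2.39].

By lower semicontinuity, each of the two variations tends to $\mu(\partial\Omega)$. Hence the measures $\mathbf 1_\Omega|\nabla\eta_\delta|\,dx$ converge weakly to $\mu$. If $g$ is the restriction of a $C^1$ map, the functions $(1-\eta_\delta)g$ thus have the required properties.

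A general $g$ is the sum of such a restriction and a remainder that is arbitrarily small in $L^1(\mu)$. Extend the remainder by (B.2) and take a diagonal sequence. ∎

The next lemma isolates a localization step from Modica's proof.

**Lemma 2.2.** *Let $u,u_n\in BV$ and $u_n\to u$ in $L^1$. There are $w_n\in BV$ with $|w_n|\le|u_n-u|$, $\operatorname{Tr}w_n=\operatorname{Tr}(u_n-u)$, and*
$$\liminf_n\big(|Du_n|(\Omega)-|Dw_n|(\Omega)\big)\ge|Du|(\Omega).$$

*Proof.* Let $1-\eta\in C^1_c(\Omega;[0,1])$. Then
$$|D(\eta(u_n-u))|(\Omega)\le\int_\Omega\eta\,d|Du_n|+\int_\Omega\eta\,d|Du|+\|\nabla\eta\|_\infty\|u_n-u\|_1.$$
Since $v\mapsto\int_\Omega(1-\eta)\,d|Dv|$ is lower semicontinuous,
$$\liminf_n\big(|Du_n|(\Omega)-|D(\eta(u_n-u))|(\Omega)\big)\ge|Du|(\Omega)-2\int_\Omega\eta\,d|Du|.$$
Choose $\eta_j$ with $\int_\Omega\eta_j\,d|Du|\to0$, and set $w_n:=\eta_{j(n)}(u_n-u)$ with $j(n)\to\infty$ slowly enough. ∎

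### 2.2. A trace inequality for bounded sequences

Along uniformly bounded sequences the trace constant is one on every Lipschitz domain. This observation is classical in capillarity [MP], and is closely related to the small-volume isoperimetric condition of [Sc].

**Lemma 2.3.** *If $\phi_n\in BV(\Omega;\mathbb R)$, $0\le\phi_n\le k$, and $\phi_n\to0$ in $L^1(\Omega)$, then*
$$\liminf_n\Big(|D\phi_n|(\Omega)-\int\phi_n\,d\mu\Big)\ge0.$$

*Proof.* The functions $(k-\phi_n)\mathbf 1_\Omega$ converge to $k\mathbf 1_\Omega$ in $L^1(\mathbb R^N)$. By (B.1) their total variation is $|D\phi_n|(\Omega)+k\mu(\partial\Omega)-\int\phi_n\,d\mu$. The claim follows from lower semicontinuity. ∎

### 2.3. Measurable integrands

The measure $\mu$ is finite and complete. Hence the projection onto $\partial\Omega$ of a set in $\Sigma\otimes\mathcal B(\mathbb R^M)$ belongs to $\Sigma$, and the set has a measurable selection over its projection [CV, Theorems III.22 and III.23]. This yields a standard interchange formula.

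**Lemma 2.4.** *Let $f:\partial\Omega\times\mathbb R^M\to(-\infty,\infty]$ be product measurable. Suppose that $f(\cdot,g)^-\in L^1(\mu)$ for all $g\in L^1(\mu;\mathbb R^M)$, and that $f(\cdot,g_0)\in L^1(\mu)$ for one such $g_0$. Then $m(x):=\inf_pf(x,p)$ is measurable, and*
$$\int m\,d\mu=\inf_{g\in L^1(\mu;\mathbb R^M)}\int f(x,g)\,d\mu.$$

*Proof.* The set $\{m<t\}$ is the projection of $\{f<t\}$, so $m$ is measurable. The inequality $\le$ is clear.

The functions $m_j:=\max\{m,-j\}+1/j$ are integrable and decrease to $m$. Select a measurable $g$ with $f(x,g(x))<m_j(x)$ a.e., and replace $g$ by $g_0$ on $\{|g|>k\}$. Letting $k\to\infty$ shows that the infimum is at most $\int m_j\,d\mu$. Now let $j\to\infty$. ∎

In particular $\hat\tau(\cdot,p)$ is measurable. For a.e. $x$, the function $\hat\tau(x,\cdot)$ is either identically $-\infty$ or the largest $1$-Lipschitz minorant of $\tau(x,\cdot)$. If $\mathcal F(\tilde u)<\infty$, then $\hat\tau(x,p)\le\tau(x,\tilde u)+|p-\tilde u|$. Hence $\mathcal H$ is well defined. It is finite on $BV$ if $\hat\tau(\cdot,0)\in L^1(\mu)$, and equals $-\infty$ on $BV$ otherwise.

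## 3. Liminf inequality

If $L$ is admissible, then $L\le1$ a.e. Indeed, testing (1.3) with the sequence given by Lemma 2.1 for $g=\mathbf 1_A$ yields $\int_AL\,d\mu\le\mu(A)$. The right-hand side of (1.2) is then $1$-Lipschitz in $p$, so
$$\hat\tau(x,p)\ge-c(x)-L(x)|p|.\tag{3.1}$$
In particular $\hat\tau(\cdot,0)\in L^1(\mu)$.

The proof below does not localize on $\partial\Omega$, which is where [CG] uses smoothness. It splits the range instead. Low levels are handled by Lemma 2.3, and high levels by (1.3).

**Proposition 3.1.** *Let $\hat\tau(\cdot,0)\in L^1(\mu)$, let $u,u_n\in BV$, and let $u_n\to u$ in $L^1$. Then $\liminf_n\mathcal H(u_n)\ge\mathcal H(u)$ in each of the following cases:*

*(a) $\sup_n\|u_n-u\|_\infty<\infty$;*

*(b) (1.2) holds with an admissible $L$.*

*Proof.* Let $g:=\operatorname{Tr}u$, take $w_n$ from Lemma 2.2, and set $r_n:=|w_n|$. By that lemma and (B.4), it suffices to show that $\liminf_nG_n\ge0$, where
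$$G_n:=|Dr_n|(\Omega)+\int\big[\hat\tau(x,g+w_n)-\hat\tau(x,g)\big]\,d\mu.$$
The integrand is at least $-r_n$, so case (a) follows from Lemma 2.3.

In case (b), let $b:=c+L|g|+\hat\tau(\cdot,g)\in L^1(\mu)$. By (3.1), the integrand is also at least $-b-Lr_n$. For $k>0$ put
$$b_k:=\mathbf 1_{\{L<1\}}\big(b-(1-L)k\big)^+.$$
We claim that for every $r\ge0$
$$\max\{-r,\,-b-Lr\}\ge-(r\wedge k)-L(r-k)^+-b_k.$$
If $r\le k$ or $L=1$, the right-hand side is at most $-r$. Otherwise, use the identity $-b-Lr=-k-L(r-k)-(b-(1-L)k)$. This proves the claim.

By (B.4) we obtain
$$G_n\ge\Big[|D(r_n\wedge k)|(\Omega)-\int r_n\wedge k\,d\mu\Big]+\Big[|D(r_n-k)^+|(\Omega)-\int L(r_n-k)^+d\mu\Big]-\int b_k\,d\mu.$$
The first bracket has nonnegative lower limit by Lemma 2.3. The second is at least $-C\|r_n\|_1$ by (1.3), and this tends to zero. Thus $\liminf_nG_n\ge-\int b_k\,d\mu$. The last integral tends to zero as $k\to\infty$, by dominated convergence. ∎

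## 4. Limsup inequality

We correct the trace by a boundary layer, as in [BFM2, CG].

**Proposition 4.1.** *For every contact density, $\overline{\mathcal F}\le\mathcal H\le\mathcal F$. Consequently, $\overline{\mathcal F}$ is the lower semicontinuous envelope of $\mathcal H$.*

*Proof.* Only the first inequality needs proof. Let $u\in BV$ and $h\in L^1(\mu;\mathbb R^M)$. Take $u_n$ from (B.3), and $w_n$ from Lemma 2.1 with trace $h-\operatorname{Tr}u$. Then $u_n+w_n\to u$ in $L^1$, and each $u_n+w_n$ has trace $h$. Hence
$$\overline{\mathcal F}(u)\le|Du|(\Omega)+\int\big[\tau(x,h)+|h-u|\big]\,d\mu.$$
By Lemma 2.4, the infimum of the right-hand side over $h$ is $\mathcal H(u)$. ∎

*Proof of Theorem 1.2.* Fix a unit vector $e\in\mathbb R^M$.

**Step 1: part (i).** The first assertion follows from Propositions 3.1(b) and 4.1.

If $L$ is not admissible, there are scalar $v_n\in W^{1,1}(\Omega;\mathbb R)$ with
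$$\int_\Omega|\nabla v_n|\,dx-\int L|v_n|\,d\mu<-n\|v_n\|_1.$$
Normalize them so that $\|v_n\|_1=n^{-1/2}$. For $\tau=-L|p|$ and $u\in W^{1,1}$,
$$\mathcal F(u+v_ne)\le\int_\Omega|\nabla u|\,dx+\int L|u|\,d\mu-\sqrt n.$$
So $\overline{\mathcal F}=-\infty$ on a dense set, and hence everywhere by lower semicontinuity.

**Step 2: part (ii).** If $(1+\varepsilon)L$ is admissible, then
$$\mathcal F(v)\ge\frac{\varepsilon}{1+\varepsilon}\int_\Omega|\nabla v|\,dx-C(1+\|v\|_1)\quad\text{for }v\in W^{1,1}.$$
Thus $\overline{\mathcal F}=\infty$ outside $BV$.

If $L$ is not strictly admissible, there are $v_n\ge0$ in $W^{1,1}(\Omega;\mathbb R)$ with
$$\int Lv_n\,d\mu=1,\qquad\int_\Omega|\nabla v_n|\,dx+2^{n+1}\|v_n\|_1<1+2^{-n}.$$
The sums $s_m:=v_1+\dots+v_m$ increase to some $s\in L^1(\Omega)$. For $\tau=-L|p|$ we have $\mathcal F(s_me)\le1$, so $\overline{\mathcal F}(se)\le1$. If $s$ were of bounded variation, we would have $\int Ls\,d\mu\ge\int Ls_m\,d\mu=m$ for every $m$, which is impossible. ∎

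## 5. Integral representation without a growth restriction

In this section we assume that $\overline{\mathcal F}\not\equiv-\infty$. By lower semicontinuity and density, $\overline{\mathcal F}(u_0)>-\infty$ for some $u_0\in BV$. Proposition 4.1 then gives $\hat\tau(\cdot,0)\in L^1(\mu)$.

For $g\in L^1(\mu;\mathbb R^M)$ and $w\in W^{1,1}$ define
$$I(g):=\int\hat\tau(x,g)\,d\mu,\qquad J_g(w):=\int_\Omega|\nabla w|\,dx+I(g+\operatorname{Tr}w),\qquad\Phi(g):=\sup_{\delta>0}\ \inf_{\|w\|_1\le\delta}J_g(w).$$
Every sequence $w_n\to0$ in $L^1$ satisfies $\liminf_nJ_g(w_n)\ge\Phi(g)$. For some such sequence $J_g(w_n)\to\Phi(g)$, and we call it *optimal for $g$*. We will use the cut-off
$$\chi_{t,\varepsilon}(s):=\min\{(s-t)^+/\varepsilon,\,1\}.$$

### 5.1. The relaxed boundary energy

**Lemma 5.1.** *The functional $\Phi$ is real-valued and $1$-Lipschitz, and $\overline{\mathcal F}(u)=|Du|(\Omega)+\Phi(\operatorname{Tr}u)$ for $u\in BV$. Moreover,*
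$$\inf_g\,\big(I(g)-\Phi(g)\big)=0.\tag{5.1}$$

*Proof.* Let $g=\operatorname{Tr}u$. Since $\mathcal H(u+w)\le|Du|(\Omega)+J_g(w)$, Proposition 4.1 gives the inequality $\le$ in the formula. Conversely, let $u_n\to u$ in $L^1$ with $u_n\in W^{1,1}$. Lemma 2.2 followed by (B.3) provides $w_n\in W^{1,1}$, with $w_n\to0$ in $L^1$, such that
$$\mathcal F(u_n)\ge\mathcal H(u_n)\ge|Du|(\Omega)+J_g(w_n)-o(1).$$
This proves the formula.

We have $|J_g-J_h|\le\int|g-h|\,d\mu$, $\Phi(g)\le J_g(0)=I(g)$, and $\Phi(\operatorname{Tr}u_0)>-\infty$. Hence $\Phi$ is finite and $1$-Lipschitz.

Let $\kappa\ge0$ be the infimum in (5.1). Then $\overline{\mathcal F}+\kappa$ is a lower semicontinuous minorant of $\mathcal H$ on $L^1$, so $\overline{\mathcal F}+\kappa\le\overline{\mathcal F}$. Evaluating at $u_0$ gives $\kappa=0$. ∎

**Lemma 5.2.** *Let $A\in\Sigma$ and $g,h\in L^1(\mu;\mathbb R^M)$. Define $(g',h'):=(g,h)$ on $A$ and $(g',h'):=(h,g)$ off $A$. Then $\Phi(g')+\Phi(h')=\Phi(g)+\Phi(h)$.*

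*Proof.* The exchange is an involution, so it suffices to prove $\le$. Let $v_n$ and $w_n$ be optimal for $g$ and $h$, respectively. Fix a compact set $K\subset A$, an open set $O\supset A$ in $\mathbb R^N$, and $\zeta\in C^1_c(O;[0,1])$ with $\zeta=1$ on $K$.

The monotone function
$$t\mapsto\int_{\Omega\cap\{\zeta<t\}}|v_n-w_n||\nabla\zeta|\,dx$$
increases in total by at most $\beta_n:=\|\nabla\zeta\|_\infty\|v_n-w_n\|_1$. Thus at some $t_n\in(0,1)$ it has a derivative not exceeding $\beta_n$. With $\chi:=\chi_{t_n,\varepsilon}(\zeta)$, set
$$v':=\chi v_n+(1-\chi)w_n,\qquad w':=\chi w_n+(1-\chi)v_n.$$
Then
$$|\nabla v'|+|\nabla w'|\le|\nabla v_n|+|\nabla w_n|+\frac2\varepsilon|v_n-w_n||\nabla\zeta|\,\mathbf 1_{\{t_n<\zeta<t_n+\varepsilon\}}.$$
As $\varepsilon\to0$, the traces of $(v',w')$ converge in $L^1(\mu)$ to those of $(v_n,w_n)$ on $U:=\{\zeta>t_n\}$, and to those of $(w_n,v_n)$ off $U$. Since $K\subset U\subset O$, for $\varepsilon$ small depending on $n$ we get
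$$J_{g'}(v')+J_{h'}(w')\le J_g(v_n)+J_h(w_n)+2\beta_n+2\int_{O\setminus K}|g-h|\,d\mu+\frac1n.$$
Because $|v'|,|w'|\le|v_n|+|w_n|$, we may let $n\to\infty$ and obtain
$$\Phi(g')+\Phi(h')\le\Phi(g)+\Phi(h)+2\int_{O\setminus K}|g-h|\,d\mu.$$
Finally, $\mu(O\setminus K)$ can be taken arbitrarily small. ∎

### 5.2. Identification of the density

*Proof of Theorem 1.3, except for (iii).* We proceed in four steps. The first begins with the usual argument for representing local functionals (see [BD]).

**Step 1: construction of $\tau^*$.** By Lemma 5.2 with $h=0$, the functional $\Phi-\Phi(0)$ is additive on functions with disjoint supports. For $p\in\mathbb Q^M$, the set function $m_p(A):=\Phi(p\mathbf 1_A)-\Phi(0)$ is therefore finitely additive. It satisfies $m_0=0$ and $|m_p(A)-m_q(A)|\le|p-q|\mu(A)$, so it is a measure with a density $\varphi(\cdot,p)$ with respect to $\mu$.

For a.e. $x$, the function $\varphi(x,\cdot)$ is $1$-Lipschitz on $\mathbb Q^M$, and we extend it to $\mathbb R^M$ by continuity. The identity
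$$\Phi(g)=\Phi(0)+\int\varphi(x,g)\,d\mu$$
holds for simple $g$ with rational values, and hence for all $g$ by density.

Let $m(x):=\inf_p(\hat\tau-\varphi)(x,p)$. Lemma 2.4 and (5.1) give $\int m\,d\mu=\Phi(0)$. Since $m\le\hat\tau(\cdot,0)$, the function $m$ is integrable. Set $\tau^*:=\varphi+m$. Then (1.4) follows from Lemma 5.1. Moreover, $\Delta:=\hat\tau-\tau^*$ is continuous in $p$ and satisfies
$$\inf_p\Delta(x,p)=0\ \text{ for a.e. }x,\qquad I(g)-\Phi(g)=\int\Delta(x,g)\,d\mu.\tag{5.2}$$

**Step 2: proof of (i).** Let $M=1$. By (5.2) and density, it suffices to prove $\overline{\mathcal F}(u)=\mathcal H(u)$ for $u\in C^1(\overline\Omega)$. We show that any gain of energy could be repeated indefinitely.

Suppose that $u_n\in W^{1,1}$, $u_n\to u$ in $L^1$, and $\limsup_n\mathcal H(u_n)\le\mathcal H(u)-2\kappa$ with $\kappa>0$. For scalar Sobolev functions,
$$\mathcal H(v\vee w)+\mathcal H(v\wedge w)=\mathcal H(v)+\mathcal H(w).\tag{5.3}$$
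Passing to a subsequence and replacing $u_n$ by $u_n\vee u$ or by $u_n\wedge u$, we may assume that $\limsup_n\mathcal H(u_n)\le\mathcal H(u)-\kappa$, and that either $u_n\ge u$ for all $n$ or $u_n\le u$ for all $n$. The two cases are symmetric, so let $u_n\ge u$.

Let $v\in W^{1,1}\cap L^\infty$ with $v\ge u$. The functions $v\wedge u_n$ are uniformly bounded and converge to $u$. Proposition 3.1(a) and (5.3) give
$$\limsup_n\mathcal H(v\vee u_n)\le\mathcal H(v)-\kappa,$$
while $v\vee u_n\to v$ in $L^1$. Truncating $v\vee u_n$ at a high level changes it arbitrarily little in $W^{1,1}$, where $\mathcal H$ is continuous. Hence, for each $\varepsilon>0$, there is $v'\in W^{1,1}\cap L^\infty$ with
$$v'\ge u,\qquad\|v'-v\|_1<\varepsilon,\qquad\mathcal H(v')\le\mathcal H(v)-\kappa/2.$$
Start from $v=u$ and iterate, using $2^{-j}\varepsilon$ at the $j$-th step. This shows that $\mathcal H$ is unbounded below in every $L^1$ neighborhood of $u$. Thus $\overline{\mathcal F}(u)=-\infty$, contradicting Lemma 5.1.

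**Step 3: tightness of optimal traces.** We turn to (ii). If $\liminf_{|p|\to\infty}\tau(x,p)/|p|>-1$ and (1.2) holds at $x$, then $\tau(x,p)\ge-j-(1-1/j)|p|$ for some $j\in\mathbb N$ and all $p$. The same bound then holds for $\hat\tau$. It therefore suffices to fix $j$ and prove that $\Delta=0$ on the measurable set
$$A:=\{x:\hat\tau(x,p)\ge-j-(1-1/j)|p|\ \text{ for all }p\}.$$
Put $\lambda:=1-\mathbf 1_A/j$, and fix $g\in L^1(\mu;\mathbb R^M)$. There is a nonnegative $b\in L^1(\mu)$ such that
$$\hat\tau(x,g)-\hat\tau(x,g+q)\le b+\lambda|q|\quad\text{for all }q.\tag{5.4}$$
Let $w_n$ be optimal for $g$ and let $r_n:=|w_n|$. We claim that, with $B:=1+\int b\,d\mu$,
$$\limsup_n\mu(A\cap\{r_n>k\})\le jB/k\quad\text{for every }k>0.\tag{5.5}$$

By the definition of $\Phi$, for all large $n$ every $w\in W^{1,1}$ with $|w|\le r_n$ satisfies $J_g(w)\ge J_g(w_n)-1$. Fix such an $n$. The function $V_n(t):=\int_\Omega|\nabla(r_n\wedge t)|\,dx$ is bounded, and it is absolutely continuous by the coarea formula. Take $w=\chi_{t,\varepsilon}(r_n)w_n$, for which
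$$|\nabla w|\le|\nabla w_n|\mathbf 1_{\{r_n>t\}}+\frac{t+\varepsilon}{\varepsilon}|\nabla r_n|\mathbf 1_{\{t<r_n<t+\varepsilon\}}.$$
As $\varepsilon\to0$, the trace of $w$ converges in $L^1(\mu)$ to $w_n\mathbf 1_{\{r_n>t\}}$. Using (5.4), we find that for a.e. $t>0$
$$V_n(t)-tV_n'(t)\le B+\int_{\{r_n\le t\}}\lambda r_n\,d\mu.$$
Multiply by $k/t^2$ and integrate over $(k,\infty)$. The left-hand side becomes $-k\int_k^\infty(V_n(t)/t)'\,dt=V_n(k)$. Applying Fubini's theorem on the right, we get
$$V_n(k)\le B+\int\lambda\,(r_n\wedge k)\,d\mu.$$
On the other hand, Lemma 2.3 gives $V_n(k)\ge\int r_n\wedge k\,d\mu-o(1)$. Hence $\limsup_n\int_Ar_n\wedge k\,d\mu\le jB$, and (5.5) follows.

**Step 4: proof of (ii).** Let $w_n^k:=(1-k/r_n)^+w_n$. The map $p\mapsto(1-k/|p|)^+p$ is $1$-Lipschitz and vanishes for $|p|\le k$. Therefore
$$|\nabla w_n^k|+|\nabla(r_n\wedge k)|\le|\nabla w_n|,\qquad|w_n-w_n^k|=r_n\wedge k.$$
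By Lemma 2.3, $\limsup_nJ_g(w_n^k)\le\Phi(g)$ for each $k$.

Now let $h\in L^1(\mu;\mathbb R^M)$ agree with $g$ off $A$. The trace of $w_n^k$ vanishes on $\{r_n\le k\}$, so
$$J_h(w_n^k)-I(h)\le J_g(w_n^k)-I(g)+2\int_{A\cap\{r_n>k\}}|g-h|\,d\mu.$$
Let $n\to\infty$ and then $k\to\infty$. By (5.5), $\Phi(h)-I(h)\le\Phi(g)-I(g)$. Exchanging the roles of $g$ and $h$ gives equality.

Apply this with $g=0$ and $h=p\mathbf 1_E$, for measurable $E\subset A$ and $p\in\mathbb Q^M$. By (5.2), $\Delta(x,\cdot)$ is constant for a.e. $x\in A$. Its infimum is zero, so it vanishes. ∎

## 6. Further generalizations and remarks

### 6.1. A vectorial counterexample

The repetition in Step 2 above used the order of $\mathbb R$. In $\mathbb R^2$, gains obtained along different directions may be mutually exclusive. To keep the energy bounded below we write the contact term as a bulk integral, in the spirit of [FL].

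*Proof of Theorem 1.3(iii).*

**Step 1: the density.** Let $S:=\{0\}\cup\{2^{-n}:n\ge1\}\cup[1,\pi]$. For $\theta\in[-\pi,\pi]$ define
$$\delta(\theta):=\operatorname{dist}(|\theta|,S),\qquad\rho:=1-\frac{\delta^2}4,\qquad\alpha(\theta):=\frac13\int_0^{|\theta|}\delta(s)\,ds,\qquad Z:=-\rho\,(\sin\alpha,\cos\alpha).$$
The map $Z$ is Lipschitz and even. Since $\delta\le1/4$, almost everywhere we have
$$|Z|^2+|Z'|^2=\rho^2+(\rho')^2+\rho^2(\alpha')^2\le1-\frac{\delta^2}2+\frac{\delta^4}{16}+\frac{\delta^2}4+\frac{\delta^2}9\le1.$$
Thus $\Xi(r\cos\theta,r\sin\theta):=rZ(\theta)$ defines a Lipschitz map $\mathbb R^2\to\mathbb R^2$ with $|\nabla\Xi|\le1$ a.e.

The mollifications $\Xi_\varepsilon$ satisfy the same bound, so $\operatorname{div}(\Xi_\varepsilon\circ u)\le|\nabla u|$ by the Cauchy–Schwarz inequality. They converge uniformly to $\Xi$. Hence, on any bounded Lipschitz domain,
$$\int\Xi(u)\cdot\nu\,d\mu\le\int_\Omega|\nabla u|\,dx\quad\text{for }u\in W^{1,1}.$$
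Set
$$\tau(x,p):=\max\{-|p|,\ -\Xi(p)\cdot\nu(x)-1\}.$$
This density is $1$-Lipschitz in $p$, so $\hat\tau=\tau$. Moreover, $\mathcal H(0)=0$ and $\mathcal F\ge-\mu(\partial\Omega)$.

**Step 2: the domain.** For $n\ge1$, let $\theta_n:=2^{-n}$ and $\alpha_n:=\alpha(\theta_n)=4^{-n}/36$. Put
$$z_n:=-(\sin\alpha_n,\cos\alpha_n),\qquad a_n:=\frac1{1-\cos\alpha_n},\qquad p_n:=a_n(\cos\theta_n,\sin\theta_n),$$
so that $\Xi(p_n)=a_nz_n$. Let $m_n:=\lceil a_n\rceil$ and $h_n:=(\tan\alpha_n)/m_n$, and define
$$f(t):=\sup_n\big(h_n-\operatorname{dist}(t,\mathbb Z/m_n)\big)^+,\qquad\Omega:=\{0<x_1<1,\ f(x_1)<x_2<1\}.$$
Since $f$ is $1$-Lipschitz, $\Omega$ is a Lipschitz domain. The set $T:=\{(t,0):0<t<1,\ f(t)=0\}\subset\partial\Omega$ satisfies
$$\mu(T)\ge1-2\sum_n\tan\alpha_n>\tfrac12,$$
and $\nu=(0,-1)$ a.e. on $T$.

**Step 3: the sequence.** Let
$$E_n:=\Omega\cap\bigcup_{i=0}^{m_n-1}\Big\{\frac i{m_n}<x_1<\frac{i+1}{m_n},\ \ x_2<h_n-\Big(x_1-\frac i{m_n}\Big)\tan\alpha_n\Big\}.$$
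Because $f\ge h_n$ on $\mathbb Z/m_n$, the vertical sides of these sets do not meet $\Omega$. So $\Omega\cap\partial E_n$ is contained in finitely many segments with inner normal $z_n$, and $D\mathbf 1_{E_n}=z_n|D\mathbf 1_{E_n}|$ in $\Omega$. The trace of $\mathbf 1_{E_n}$ is the indicator of a set $\Gamma_n\supset T$. The Gauss–Green formula yields
$$|D\mathbf 1_{E_n}|(\Omega)=\int_{\Gamma_n}z_n\cdot\nu\,d\mu.$$
For $u_n:=p_n\mathbf 1_{E_n}$ we have $\|u_n\|_1\le a_nh_n\le\tan\alpha_n\to0$, and
$$\mathcal H(u_n)=\int_{\Gamma_n}\big[a_nz_n\cdot\nu+\tau(x,p_n)\big]\,d\mu=\int_{\Gamma_n}\max\{-a_n(1-z_n\cdot\nu),\,-1\}\,d\mu.$$
The last integrand is nonpositive, and it equals $-1$ a.e. on $T$. By Proposition 4.1,
$$-\mu(\partial\Omega)\le\overline{\mathcal F}(0)\le-\tfrac12<0=\mathcal H(0).\qquad∎$$

### 6.2. Relaxation outside $BV$

We use $\Psi_R$ in place of the usual radial truncation because it decreases the excess $|\nabla v|-|\nabla|v||$.

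*Proof of Theorem 1.4.* Let $v\in W^{1,1}$ and $\varrho:=|v|-|\Psi_R(v)|=|v-\Psi_R(v)|$. We claim that
$$|\nabla\Psi_R(v)|+|\nabla\varrho|\le|\nabla v|\quad\text{a.e. in }\Omega.\tag{6.1}$$
All three gradients vanish a.e. on $\{v=0\}$. Elsewhere, put $s:=R^2/(R+|v|)^2\le1$, $a:=|\nabla|v||$, and $X:=|\nabla v|\ge a$. The differential of $\Psi_R$ at $v$ multiplies the radial direction by $s$ and the orthogonal directions by $\sqrt s$. Hence $|\nabla\varrho|=(1-s)a$, and
$$|\nabla\Psi_R(v)|^2=s^2a^2+s(X^2-a^2)=s^2a^2+2sa(X-a)+s(X-a)^2\le(sa+X-a)^2.$$
This is (6.1).

The monotonicity assumption gives $\hat\tau(x,\Psi_R(v))\le\hat\tau(x,v)+L\varrho$ on $\partial\Omega$. Combining this with (6.1), and with (1.3) applied to $\varrho$, we obtain
$$\mathcal H(\Psi_R(v))\le\mathcal F(v)+C\|v-\Psi_R(v)\|_1,\tag{6.2}$$
where $C$ is independent of $R$ and $v$.

Now let $u_n\in W^{1,1}$ converge to $u$ in $L^1$. Then $\mathcal H(\Psi_R(u))\le\liminf_n\mathcal H(\Psi_R(u_n))$. If $\Psi_R(u)\in BV$, this is Proposition 3.1(a). Otherwise the total variations of $\Psi_R(u_n)$ diverge while the boundary terms stay bounded. Thus (6.2) implies
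$$\mathcal H(\Psi_R(u))\le\overline{\mathcal F}(u)+C\|u-\Psi_R(u)\|_1.$$
Since $\Psi_R(u)\to u$ in $L^1$, we get $\limsup_R\mathcal H(\Psi_R(u))\le\overline{\mathcal F}(u)$. The inequality $\overline{\mathcal F}(u)\le\liminf_R\mathcal H(\Psi_R(u))$ follows from Proposition 4.1. ∎

Finally, let $\partial\Omega$ be of class $C^{1,1}$. Then $\nu$ extends to a Lipschitz field $z$ with $|z|<1$ in $\Omega$, and $L\equiv1$ is admissible. For $u\in BV_{\rm loc}(\Omega;\mathbb R^M)$ define the nonnegative Radon measure
$$\mathfrak m_u:=|Du|-z\cdot D|u|.$$
For $|y|\le1$ and $R\ge1$, set
$$\Theta_R(y):=\frac{Ry}{R(1-|y|)+|y|},\qquad\gamma(x,y):=\lim_{R\to\infty}\big[\hat\tau(x,\Theta_R(y))+|\Theta_R(y)|\big]\in(-\infty,\infty].$$
If $\hat\tau(x,0)$ is finite, the bracket is nondecreasing in $R$ and bounded below by $\hat\tau(x,0)$. The function $\gamma(x,\cdot)$ is the extension of $\hat\tau(x,p)+|p|$ to the radial compactification of $\mathbb R^M$, in the coordinate $y=\Psi_1(p)$.

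**Proposition 6.1.** *Let $\partial\Omega$ be of class $C^{1,1}$, and let $\tau$ be a contact density satisfying (1.2) with $L\equiv1$. If $u\in L^1\cap BV_{\rm loc}$ and $\Psi_1(u)\in BV$, then*
$$\overline{\mathcal F}(u)=\mathfrak m_u(\Omega)-\int_\Omega|u|\operatorname{div}z\,dx+\int\gamma\big(x,\operatorname{Tr}\Psi_1(u)\big)\,d\mu.$$
*For every other $u\in L^1$ we have $\overline{\mathcal F}(u)=\infty$.*

*Proof.* Let $u_R:=\Psi_R(u)$ for $R\ge1$. We have $u_R=\Theta_R(u_1)$, and $\Theta_R$ is bi-Lipschitz between closed balls. Thus $u_R\in BV$ if and only if $u_1\in BV$. If $u_1\notin BV$, Theorem 1.4 gives $\overline{\mathcal F}(u)=\infty$.

Otherwise, let $y:=\operatorname{Tr}u_1$. By the Gauss–Green formula,
$$\mathcal H(u_R)=\mathfrak m_{u_R}(\Omega)-\int_\Omega|u_R|\operatorname{div}z\,dx+\int\big[\hat\tau(x,\Theta_R(y))+|\Theta_R(y)|\big]\,d\mu.$$
The last two terms converge to those in the statement, by dominated and monotone convergence respectively. If $u\notin BV_{\rm loc}$, the first term tends to $\infty$, because $\mathfrak m_{u_R}\ge(1-|z|)|Du_R|$.

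Let then $u\in BV_{\rm loc}$. For $0\le\eta\in C^1_c(\Omega)$, the functional
$$v\mapsto\int_\Omega\eta\,d\mathfrak m_v=\int_\Omega\eta\,d|Dv|+\int_\Omega|v|\operatorname{div}(\eta z)\,dx$$
is lower semicontinuous in $L^1_{\rm loc}$ and continuous along mollifications. Lower semicontinuity gives $\liminf_R\mathfrak m_{u_R}(\Omega)\ge\mathfrak m_u(\Omega)$.

For smooth $v$, inequality (6.1) gives $\mathfrak m_v-\mathfrak m_{\Psi_R(v)}\ge(|\nabla\varrho|-z\cdot\nabla\varrho)\,dx\ge0$. Applying this to the mollifications of $u$ and passing to the limit, we get $\mathfrak m_{u_R}\le\mathfrak m_u$. Hence $\mathfrak m_{u_R}(\Omega)\to\mathfrak m_u(\Omega)$, and Theorem 1.4 completes the proof. ∎
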